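\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\TS}{TS}

\newsavebox{\algsave}
\newenvironment{algbox}
 {\par\bigskip\noindent\begin{lrbox}{\algsave}\begin{minipage}{0.97\linewidth}}
 {\end{minipage}\end{lrbox}\fbox{\usebox{\algsave}}\par\bigskip}

\title{Low-Stretch Spanning Trees by Splitting in Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin, Emek, Spielman and Teng proved that a spanning tree of average stretch
$O(\log^2 n\log\log n)$ can be found deterministically in time
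$O(m\log n+n\log^2 n)$ in any connected weighted graph, and in time
$O(m\log n)$ in an unweighted one. We give a short, self-contained proof of
this theorem with all of its bounds. The construction repeats a single step:
slightly shorten a shortest path from the root to the farthest vertex, and cut
off the vertices whose distance from the root drops by more than a threshold.
The lighter of the two sides pays both for the cut and for the detours that
the cut creates.
\end{abstract}

\section{Introduction}

Consider a connected graph $G=(V,E,w)$ with $n$ vertices and $m$ edges, in
which an edge of weight $w(e)>0$ has length $d(e)=1/w(e)$. Loops and parallel
edges are allowed. A spanning tree $T$ replaces each edge $(u,v)$ by a path of
length $\dist_T(u,v)$, and we measure its quality by
\[
 \textrm{ave-stretch}_T(E)=\frac1m\sum_{e=(u,v)\in E}\frac{\dist_T(u,v)}{d(e)} .
\]

Alon, Karp, Peleg and West~\cite{AKPW} showed that average stretch
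$\exp(O(\sqrt{\log n\log\log n}))$ is always attainable, and that
$\Omega(\log n)$ is sometimes necessary. The first polylogarithmic bound is due
to Elkin, Emek, Spielman and Teng~\cite[Theorem~5.2]{EEST}. Given a root $x_0$,
their deterministic algorithm returns a tree of average stretch
$O(\log^2n\log\log n)$ whose radius from $x_0$ is at most
$2\sqrt{\mathrm e}\approx3.3$ times that of $G$. It takes time
$O(m\log n+n\log^2n)$, or $O(m\log n)$ if $G$ is unweighted.

The stretch has since been improved, first by Abraham, Bartal and
Neiman~\cite{ABN}, and then by the petal decomposition of Abraham and
Neiman~\cite{AN}, which achieves $O(\log n\log\log n)$ in time
$O(m\log n\log\log n)$. Recently Hajiaghayi~\cite{Haj} reached the optimal
$O(\log n)$ in polynomial, though not nearly linear, time. Other work accepts
a weaker bound in return for a simple randomized algorithm. Becker, Emek,
Ghaffari and Lenzen~\cite{BEGL} obtain expected stretch $O(\log^3n)$, and
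Dorkofikis et al.~\cite{DHP} obtain $O(\log^5n)$, for polynomially bounded
lengths, from a shortest-path tree of a perturbed graph.

In this paper we give a simpler proof of the theorem of~\cite{EEST}. We
recover its stretch and both of its running times, deterministically, with the
constant $3$ in the radius bound (Theorem~\ref{thm:main}). We do not improve on
the stretch of~\cite{AN,Haj}. The stretch bound follows, for arbitrary lengths,
from one induction, one integral and one telescoping sum. The only outside
tool we use is Dijkstra's algorithm.

\subsection{Applications}

Since the guarantees are the same, our tree can be substituted in each
application given in~\cite{EEST}, such as the solution of diagonally dominant
linear systems. In addition, Theorem~\ref{thm:core} allows weights that are
unrelated to the lengths, and preserves \emph{every} distance from the root to
within a factor of $2$. By the minimax theorem, applied as in~\cite{AKPW},
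there is therefore a distribution on such trees under which each edge has
expected stretch $O(\log^2n\log\log n)$.

\subsection{Our Techniques}

A recursive construction cuts the graph into pieces and rejoins them by single
edges. The difficulty is that paths from the root are forced into detours, and
the detours accumulate. In~\cite{EEST} they are controlled by bounding the
depth of the recursion. This calls for a decomposition into a ball and many
cones, and for edge contractions within the recursion, which the stretch
analysis must then track. In~\cite{ABN,AN,Haj} they are controlled by passing
protected paths down the recursion and proving that later cuts respect them.

We need neither device. We cut the graph into just two pieces, in such a way
that a discount of $1-\epsilon$ on the lengths in \emph{either} piece cancels
every detour. The piece with at most half of the mass supplies this discount,
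because the induction hypothesis for it is stronger by a factor of
$1-\epsilon$. Mass can halve only $O(\log n)$ times, so
$\epsilon=\Theta(1/\log n)$ suffices, however deep the recursion goes. A
subproblem is just a vertex set and a root, with the original lengths.

This two-sided discount is the ingredient that we believe to be new. The
others are borrowed. The set we cut off is a form of the petal of~\cite{AN},
which is built from the cones of~\cite{EEST}, and the idea of shortening a path
to pay for detours is also from~\cite{AN}. We choose the threshold by
Seymour's region-growing argument~\cite{Sey}, charging the lighter side; growth
from either side is used, for example, in~\cite{ACEFN}. The same vertex masses
and entropy budget appear in~\cite{Haj}. To make the running time independent
of the lengths, we wrap the construction in a bottom-up procedure that grows
balls~\cite{Awe} and contracts them, in the manner of~\cite{AKPW}.

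\subsection{The Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tree} states the
properties of a split and derives the low-stretch tree from them.
Section~\ref{sec:split} constructs the split. These sections prove the whole
theorem for polynomially bounded lengths, and everything except the running
time for arbitrary lengths. Section~\ref{sec:time} supplies that running time,
and Section~\ref{sec:concl} poses two questions.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and discard loops, which have stretch $0$. From now on the
lengths $d(e)>0$ and the weights $w(e)\ge0$ are independent of each other, and
the weights are not all zero.

For $X\subseteq V$, we write $G(X)$ for the induced subgraph, $E(X)$ for its
edges, and $\partial X$ for the edges with exactly one end in $X$. The edges
between disjoint sets $A$ and $B$ form $E(A,B)$. Distance in $G(X)$ is
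$\dist_X$, and $\rad_X(r)=\max_{v\in X}\dist_X(r,v)$. Degrees are always taken
in $G$.

The \emph{cost}, \emph{volume} and \emph{total stretch} of a set $S$ of edges
are
\[
 \cost(S)=\sum_{e\in S}w(e),\qquad
 \vol(S)=\sum_{e\in S}w(e)d(e),\qquad
 \TS_T(S)=\sum_{e=(u,v)\in S}w(e)\dist_T(u,v).
\]
When $w=1/d$, the ratio $\TS_T(E)/\vol(E)$ is the average stretch. Scaling all
the weights does not change this ratio.

As in~\cite{EEST}, arithmetic, comparisons and logarithms take unit time. We
run Dijkstra's algorithm with a Fibonacci heap~\cite{FT}, in which deleting the
minimum takes amortized time $O(\log n)$, while inserting, decreasing a key and
reading the minimum take amortized time $O(1)$.

\section{Spanning Trees of $O(\log^2n\log\log n)$ Stretch}\label{sec:tree}

Throughout this section and the next, we scale the weights so that
$\vol(E)=n$, and we fix
\[
 \epsilon=\frac1{2\log_2(3n)}\le\frac14,\qquad
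 \Lambda=\ln\log_2(3n),\qquad
 \mu(v)=1+\sum_{e\ni v}w(e)d(e).
\]
The \emph{mass} of a vertex set is $\mu(X)=\sum_{v\in X}\mu(v)$, so
$\mu(V)=3n$. None of these quantities changes during the recursion. For
$a,b>0$, let
\[
 \Phi(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b=a\ln\frac{a+b}a+b\ln\frac{a+b}b .
\]
This function increases in each argument, since
$\partial\Phi/\partial a=\ln\frac{a+b}{a}>0$.

\subsection{Low-Cost Splits}

\begin{definition}[Split]\label{def:split}
Let $G(X)$ be connected and let $r\in X$. A \emph{split} of $(X,r)$ is a
partition of $X$ into connected sets $A\ni r$ and $B$, together with a
\emph{bridge} edge $(y,x)$ from $y\in A$ to $x\in B$, such that
\begin{enumerate}
\item[a.] every shortest path in $G(X)$ from $r$ to a vertex of $A$ stays in $A$;
\item[b.] for every $v\in B$,
\begin{align}
 \dist_A(r,y)+(1-\epsilon)\bigl(d(y,x)+\dist_B(x,v)\bigr)&\le\dist_X(r,v),
   \label{eq:discB}\\
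 (1-\epsilon)\bigl(\dist_A(r,y)+d(y,x)\bigr)+\dist_B(x,v)&\le\dist_X(r,v);
   \label{eq:discA}
\end{align}
\item[c.] $\rad_B(x)\le\frac58\rad_X(r)$.
\end{enumerate}
\end{definition}

Condition (b) is the two-sided discount. Condition (c) is needed only for the
running time. The \emph{Dijkstra data} of $(X,r)$ consist of the distances from
$r$ in $G(X)$, the parent pointers of a shortest-path tree, a doubly linked
list of $X$ sorted by distance, and the number $\mu(X)$. We prove the following
lemma in Section~\ref{sec:split}.

\begin{lemma}[Low-Cost Split]\label{lem:split}
Let $G(X)$ be connected, with $|X|\ge2$, $r\in X$ and $R=\rad_X(r)$. Then
$\mathtt{Split}(X,r)$ returns a split of $(X,r)$ with
\begin{equation}\label{eq:cost}
 \cost(E(A,B))\le\frac{8\Lambda}{\epsilon R}\,\Phi\bigl(\mu(A),\mu(B)\bigr).
\end{equation}
Given the Dijkstra data of $(X,r)$, it takes time
$O(\sum_{v\in B}(\deg v+\log n))$, or $O(\sum_{v\in B}\deg v)$ if all lengths
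are $1$.
\end{lemma}

\subsection{A Divide-and-Conquer Algorithm}

\begin{algbox}
$T=\mathtt{SplitTree}(X,r)$
\begin{enumerate}
\item If $X=\{r\}$, return the tree with no edges.
\item Set $(A,B,(y,x))=\mathtt{Split}(X,r)$.
\item Return $\mathtt{SplitTree}(A,r)\cup\{(y,x)\}\cup\mathtt{SplitTree}(B,x)$.
\end{enumerate}
\end{algbox}

\begin{theorem}[Split Tree]\label{thm:core}
For every $x_0\in V$, $T=\mathtt{SplitTree}(V,x_0)$ is a spanning tree of $G$
with
\[
 \dist_T(x_0,v)\le2\dist_G(x_0,v)\ \text{ for all }v,
 \qquad\text{and}\qquad
 \TS_T(E)\le\alpha(n)\vol(E),
\]
where $\alpha(n)=192\log_2(3n)\ln(3n)\ln\log_2(3n)$. It is computed in time
$O((m+n\log n)\log(2\Delta))$, where $\Delta=\rad_G(x_0)/\min_ed(e)$, and in
time $O(m\log n)$ if all lengths are $1$.
\end{theorem}

\begin{proof}
Each call returns a spanning tree of its set $X$, and this is a subtree of $T$.

\emph{Distances from the root.}
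Let $K(X)=(1-\epsilon)^{-\log_2\mu(X)}$. As $1\le\mu(X)\le3n$, Bernoulli's
inequality gives $1\le K(X)\le2$. We show by induction on $|X|$ that in every
call
\begin{equation}\label{eq:ind}
 \dist_T(r,v)\le K(X)\dist_X(r,v)\qquad\text{for all }v\in X .
\end{equation}
This is trivial if $|X|=1$. For $v\in A$ it follows from the induction
hypothesis and (a). For $v\in B$ the induction hypothesis gives
\[
 \dist_T(r,v)\le K(A)\dist_A(r,y)+d(y,x)+K(B)\dist_B(x,v).
\]
Both $K(A)$ and $K(B)$ are at most $K(X)$. If $\mu(B)\le\mu(X)/2$, then
$1\le K(B)\le(1-\epsilon)K(X)$, and \eqref{eq:ind} follows from
\eqref{eq:discB}. Otherwise $1\le K(A)\le(1-\epsilon)K(X)$, and it follows from
\eqref{eq:discA}.

\emph{Stretch.}
Consider a call with $R=\rad_X(r)>0$. By \eqref{eq:ind}, any two vertices of
$X$ are within distance $4R$ in $T$. So \eqref{eq:cost} gives
\[
 \TS_T(E(A,B))\le\frac{32\Lambda}\epsilon
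 \bigl(\mu(X)\ln\mu(X)-\mu(A)\ln\mu(A)-\mu(B)\ln\mu(B)\bigr).
\]
Every edge is cut by exactly one split, and the right-hand sides telescope.
Since $\mu(v)\ge1$ for all $v$,
\[
 \TS_T(E)\le\frac{32\Lambda}\epsilon\cdot3n\ln(3n)=\alpha(n)\vol(E).
\]

\emph{Time.}
We label each vertex by the set that currently contains it. By (a), the
Dijkstra data of $(A,r)$ are obtained from those of $(X,r)$ by deleting $B$.
Those of $(B,x)$ are computed afresh, by breadth-first search if all lengths
are $1$. Both tasks fit within the time bound of Lemma~\ref{lem:split}, which
charges only the vertices of $B$. The radius of the set containing a vertex $v$
never grows, by (a), and it shrinks by a factor of $5/8$ whenever $v$ is
charged, by (c). A set that is split has radius at least $\min_ed(e)$. Hence
$v$ is charged at most $1+\log_{8/5}\Delta$ times. Summing over $v$ gives both
bounds, as $\Delta\le n$ for unit lengths.
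\end{proof}

\section{Finding a Split}\label{sec:split}

The set $B$ will be a level set of a function that changes slowly along edges.
We first show that any such function has a cheap level set.

\begin{lemma}[Level Set Cutting]\label{lem:level}
Let $g:X\to\mathbb R$ satisfy $|g(u)-g(v)|\le2d(e)$ for every edge
$e=(u,v)\in E(X)$. Put $B_\theta=\{v\in X:g(v)>\theta\}$ and
$A_\theta=X-B_\theta$. If $\min g\le\theta_0<\theta_1\le\max g$, then some
$\theta\in[\theta_0,\theta_1)$ satisfies
\[
 \cost(E(A_\theta,B_\theta))\le
 \frac{4\Lambda}{\theta_1-\theta_0}\,\Phi\bigl(\mu(A_\theta),\mu(B_\theta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $c(\theta)=\frac12\cost(E(A_\theta,B_\theta))$, and for
$\theta\in[\theta_0,\theta_1)$ let
\[
 a(\theta)=1+\int_{\theta_0}^\theta c,\qquad
 b(\theta)=1+\int_\theta^{\theta_1}c .
\]
An edge $e$ is cut for an interval of thresholds of length at most $2d(e)$, so
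it contributes at most $w(e)d(e)$ to either integral. An edge that contributes
to $a(\theta)$ has an end in $A_\theta$, and one that contributes to
$b(\theta)$ has an end in $B_\theta$. Both sets are nonempty, so
$a(\theta)\le\mu(A_\theta)$ and $b(\theta)\le\mu(B_\theta)$. The sum $M=a+b$
does not depend on $\theta$, and $2\le M\le3n$. Using the monotonicity of
$\Phi$, the substitution $da=c\,d\theta$, and the symmetry of $\Phi$, we get
\[
 \int_{\theta_0}^{\theta_1}\frac{c(\theta)\,d\theta}{\Phi(\mu(A_\theta),\mu(B_\theta))}
 \le\int_1^{M-1}\frac{da}{\Phi(a,M-a)}
 \le2\int_1^{M/2}\frac{da}{a\ln(M/a)}
 =2\ln\log_2M\le2\Lambda .
\]
So the first integrand is at most $2\Lambda/(\theta_1-\theta_0)$ for some
$\theta$.
\end{proof}

For the rest of the section we fix $X$, $r$ and $R$ as in
Lemma~\ref{lem:split}, and take all distances in $G(X)$.

\begin{definition}[Gain]
Let $h(v)=\dist(r,v)$, let $t$ be a vertex with $h(t)=R$, and let $Q$ be the
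path from $r$ to $t$ in the shortest-path tree. Define
\begin{equation}\label{eq:hprime}
 h'(v)=\min_{q\in Q}\,\bigl\{(1-\epsilon)h(q)+\dist(q,v)\bigr\}.
\end{equation}
The \emph{gain} of $v$ is $g(v)=h(v)-h'(v)$.
\end{definition}

Informally, $g(v)$ is how much closer $v$ comes to the root when $Q$ is
shortened by a factor of $1-\epsilon$.

\begin{proposition}[Properties of the Gain]\label{pro:gain}
For all $u,v\in X$:
\begin{enumerate}
\item $|g(u)-g(v)|\le2\dist(u,v)$.
\item $g(v)\le\epsilon h(v)$, with equality if $v\in Q$.
\item If $u$ lies on a shortest path from $r$ to $v$, then $g(u)\le g(v)$.
\item If $q$ attains the minimum in \eqref{eq:hprime} and $u$ lies on a
      shortest path from $q$ to $v$, then $g(u)\ge g(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of $h$ and $h'$ changes by at most $\dist(u,v)$ between $u$ and $v$. This
gives (1). The triangle inequality gives $h'(v)\ge(1-\epsilon)h(v)$, and for
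$v\in Q$ the choice $q=v$ gives equality; this is (2). In (3) we have
$h(v)-h(u)=\dist(u,v)\ge h'(v)-h'(u)$. In (4), using the same $q$ to bound
$h'(u)$, we have $h'(v)-h'(u)\ge\dist(u,v)\ge h(v)-h(u)$.
\end{proof}

\begin{algbox}
$(A,B,(y,x))=\mathtt{Split}(X,r)$
\begin{enumerate}
\item Among the sets $\{v\in X:g(v)>\theta\}$ with
      $\epsilon R/2\le\theta<\epsilon R$, let $B$ be the smallest that
      satisfies \eqref{eq:cost} with $A=X-B$.
\item Let $(y,x)$ be the edge on which $Q$ passes from $A$ to $B$.
\end{enumerate}
\end{algbox}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We have $g(r)=0$ and $g(t)=\epsilon R$, so Lemma~\ref{lem:level} with
$\theta_0=\epsilon R/2$ and $\theta_1=\epsilon R$ shows that Step~1 succeeds.
Let $\theta$ be its threshold. By part (2) of Proposition~\ref{pro:gain}, $Q$
starts in $A$, ends in $B$, and crosses once, with
$\epsilon h(y)\le\theta<\epsilon h(x)$. Part (3) gives condition (a), and so
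$G(A)$ is connected.

Let $v\in B$, and let $q$ attain the minimum in \eqref{eq:hprime}. By part (4),
a shortest path from $q$ to $v$ lies in $B$. In particular $q\in B$, so $Q$
leads from $x$ to $q$ within $B$. Thus $G(B)$ is connected, and
\[
 \dist_B(x,v)\le h(q)-h(x)+\dist(q,v).
\]
Substitute this, along with $\dist_A(r,y)=h(y)$ and $d(y,x)=h(x)-h(y)$, into
the left-hand sides of \eqref{eq:discB} and \eqref{eq:discA}. They are at most
\[
 h'(v)+\epsilon h(y)\qquad\text{and}\qquad h'(v)+\epsilon\bigl(h(q)-h(x)\bigr),
\]
respectively. Now $\epsilon h(y)\le\theta$, and
$\epsilon(h(q)-h(x))<\epsilon R-\theta\le\theta$. So both are at most
$h'(v)+\theta$, which is less than $h(v)$ because $v\in B$. This proves (b).
Since $h(x)>R/2$, inequality \eqref{eq:discA} gives
$\dist_B(x,v)\le R-(1-\epsilon)R/2\le5R/8$, which is (c).

\emph{Time.}
We compute $g$ only as far as it is needed. Replace each edge $(u,v)$ of $G(X)$
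by two arcs, giving $u\to v$ the length $d(u,v)+h(u)-h(v)\ge0$. For each edge
$e$ of $Q$, add one more arc, directed toward $r$, of length $\epsilon d(e)$.
Then $\epsilon R-g(v)$ is the distance from $t$ to $v$ in this digraph. Indeed,
it vanishes at $t$, it increases along any arc by at most the length of the
arc, and it is the length of the path that follows the added arcs to $q$ and
then a shortest path to $v$.

So Dijkstra's algorithm, started at the last vertex $t$ of the sorted list,
reaches the vertices in decreasing order of gain. It discovers the added arcs
as it goes, by following parent pointers from $t$. We maintain the mass and the
cut cost of the set reached so far, test \eqref{eq:cost} whenever the next key
is strictly larger than the last, and stop at the first success. This deletes
only the vertices of $B$ from the heap and scans only their edges. The bridge
is found by walking from $t$ along $Q$. If all edge lengths are $1$, the arc
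lengths lie in $\{0,\epsilon,1,2\}$, and we replace the heap by one
first-in first-out queue for each arc length, as in~\cite{OMSW}. Keys enter
each queue in nondecreasing order, so every operation takes amortized time
$O(1)$.
\end{proof}

\section{Improving the Running Time}\label{sec:time}

It remains to replace $\log(2\Delta)$ by $\log n$ for arbitrary lengths. We
apply \texttt{SplitTree}, as a black box, to pieces in which $\Delta$ is
polynomial in $n$, beginning with the shortest edges.

We first prepare the graph in linear time. Replace each class of parallel edges
by its shortest member, and give that edge the total weight of the class. This
changes neither the distances nor the total stretch of a tree in the new graph,
and it does not increase the volume. Next raise the weights so as to add the
average volume to the volume of each edge. This doubles $\vol(E)$ and can only
increase total stretch. After scaling the weights, we may thus assume that
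\[
 m\le n^2/2,\qquad w(e)d(e)\ge1\ \text{ for all }e,\qquad \vol(E)\le n^2 .
\]

The algorithm grows a forest $F$, whose components are called \emph{clusters}.
Each cluster $C$ has a center $z_C$ and a number $\rho_C$ that bounds its radius
in $F$ from $z_C$. Initially the clusters are single vertices, with $\rho_C=0$.
Edges are \emph{admitted} in order of length. Let $H$ be the multigraph whose
vertices are the clusters and whose edges are the admitted edges between
distinct clusters. An edge $e$ between $C$ and $C'$ keeps its weight, and has
length
\[
 d_H(e)=\rho_C+d(e)+\rho_{C'} .
\]
We write $\vol_H$ for volume with these lengths, and $\vol(H)$ for the total
volume of $H$. Two facts are immediate from the definition of $d_H$:
\begin{enumerate}
\item[(F1)] A path in $H$ between distinct clusters $C$ and $C'$ has length at
least $\rho_C+\rho_{C'}$.
\item[(F2)] If the edges of this path are added to $F$, then
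$\dist_F(z_C,z_{C'})$ is at most the length of the path in $H$.
\end{enumerate}

\begin{algbox}
Fix $W=3n^2$ and $N=W^9$.

\smallskip
$T=\mathtt{LowStretchTree}(G,x_0)$
\begin{enumerate}
\item Set $R=\rad_G(x_0)$ and $\tau=R/(8nN)$.
\item While some edge with $d(e)<\tau$ joins two clusters:
 \begin{enumerate}
 \item[a.] Choose such an edge $e$ with $\ell=d(e)$ least, and let $C$ be the
   cluster at one of its ends. Admit all edges of length at most $N\ell$.
 \item[b.] Find the least $D\ge d_H(e)$ for which the ball $X$ of radius $D$
   around $C$ in $H$ satisfies
   \begin{equation}\label{eq:stop}
    6D\cost(\partial X)\le\vol_H(E(X)).
   \end{equation}
 \item[c.] Run \texttt{SplitTree} on $H(X)$ with root $C$, and add its edges
   to $F$. Give the merged cluster the center $z_C$ and the bound $\rho=3D$.
 \end{enumerate}
\item Admit all remaining edges. Run \texttt{SplitTree} on $H$, rooted at the
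   cluster of $x_0$, add its edges to $F$, and return $T=F$.
\end{enumerate}
\end{algbox}

The ball $X$ contains both ends of $e$, so by (F1) every cluster $C'\in X$ has
$\rho_{C'}\le D$. By Theorem~\ref{thm:core} and (F2), the merged cluster has
radius at most $2D+D$, as Step~2c requires. Note also that $\ell$ never
decreases.

\begin{lemma}[Ball Growing]\label{lem:ball}
Suppose that $\vol(H)\le W$. Then every edge $f$ of $H$ has
$d_H(f)\le Wd(f)$, and Step~2b finds a radius $D\le W^8\ell$.
\end{lemma}

\begin{proof}
The first claim holds because $w(f)d_H(f)\le W$ and $w(f)d(f)\ge1$. Let
$D_0=d_H(e)\le W\ell$, let $X_s$ be the ball of radius $s$, and for $s\ge D_0$
put
\[
 p(s)=1+\int_{D_0}^s\cost(\partial X_{s'})\,ds' .
\]
An edge contributes at most its volume in $H$ to the integral, and also at most
$s$ times its weight. The edge $e$ contributes nothing, lies in $E(X_s)$, and
has volume at least $1$. Therefore
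\[
 p(s)\le W\qquad\text{and}\qquad
 p(s)\le\vol_H(E(X_s))+s\cost(\partial X_s).
\]
Wherever \eqref{eq:stop} fails, the second bound gives
$p(s)<7s\cost(\partial X_s)$, so that $\ln p$ grows at a rate greater than
$1/(7s)$. If it failed throughout $[D_0,W^7D_0]$, we would have
$p(W^7D_0)>W$, contradicting the first bound. The least valid radius is either
$D_0$ or a radius at which the ball gains a vertex.
\end{proof}

\begin{theorem}[Low-Stretch Spanning Tree]\label{thm:main}
Let $G$ be a connected weighted multigraph and let $x_0\in V$. A spanning tree
$T$ with
\[
 \rad_T(x_0)\le3\rad_G(x_0)\qquad\text{and}\qquad
 \TS_T(E)=O(\log^2n\log\log n)\cdot\vol(E)
\]
can be computed deterministically in time $O(m\log n+n\log^2n)$, and in time
$O(m\log n)$ if $G$ is unweighted. In particular, when $w=1/d$, its average
stretch is $O(\log^2n\log\log n)$.
\end{theorem}

\begin{proof}
The unweighted case is contained in Theorem~\ref{thm:core}. In general we run
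\texttt{LowStretchTree} on the prepared graph. Let $U$ be the total volume of
the graphs given to \texttt{SplitTree} so far. We claim that, until the last
call,
\begin{enumerate}
\item[(i)] every $\rho_C$ is at most the length of every edge not yet admitted;
\item[(ii)] $\vol(H)+U/2\le3\vol(\text{admitted edges})\le W$.
\end{enumerate}
By (i), an edge $f$ that enters $H$ does so with $d_H(f)\le3d(f)$, so admission
preserves (ii). A merge deletes the edges $E(X)$ from $H$ and lengthens each
edge of $\partial X$ by at most $3D$. By \eqref{eq:stop}, it lowers $\vol(H)$ by
at least $\vol_H(E(X))/2$, and so it preserves (ii). By Lemma~\ref{lem:ball},
the new cluster has $\rho=3D\le N\ell$, which preserves (i).

\emph{Stretch.}
By (ii), $U\le6\vol(E)$ at the end, the last call included. If the ends of an
edge $f$ are in one cluster when $f$ is admitted, then by (i) their distance in
$T$ is at most $2d(f)$. Every other edge $(u,v)$ belongs to exactly one graph
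given to \texttt{SplitTree}. Suppose that it joins $C$ to $C'$ there, and that
the call returns $T'$. By (F2) and (F1),
\[
 \dist_T(u,v)\le\rho_C+\dist_{T'}(C,C')+\rho_{C'}\le2\dist_{T'}(C,C').
\]
Theorem~\ref{thm:core} now gives
$\TS_T(E)\le2\vol(E)+2\alpha(n)U\le(2+12\alpha(n))\vol(E)$.

\emph{Radius.}
In Step~3 every cluster has $\rho_C\le N\tau=R/(8n)$. A shortest path of $G$ has
fewer than $n$ edges, and each is lengthened by at most $R/(4n)$ in $H$. So $H$
has radius at most $5R/4$ from the cluster of $x_0$. By Theorem~\ref{thm:core}
and (F2), $\rad_T(x_0)\le2\cdot5R/4+2\cdot R/(8n)\le3R$.

\emph{Time.}
We sort the edges once, and scan the sorted list with one pointer to choose $e$
and another to admit edges. Each vertex stores the name of its cluster. A merge
keeps the name of its largest cluster, so renaming takes time $O(n\log n)$ in
total. Each cluster stores a list of its edges in $H$.

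Every call to \texttt{SplitTree} has $\Delta=n^{O(1)}$. In Step~2c the radius
is at most $W^8\ell$ and all lengths are at least $\ell$; in Step~3 the radius
is at most $5R/4$ and all lengths are at least $\tau$. The calls have disjoint
edge sets. A call on $k\ge2$ clusters removes $k-1$ of them, so the calls have
at most $2n$ vertices in all. Their total time is therefore
$O((m+n\log n)\log n)$.

Finally, growing $X$ by Dijkstra's algorithm and building the list of the
merged cluster take time $O(|X|\log n)$, plus $O(1)$ for each edge of $H$ with
an end in $X$. Fix an edge $f$ of $H$ and one of its ends. After the first
merge that scans $f$ from this end, the cluster there has
$\rho\ge\ell\ge d(f)/N$. Each further merge at least triples $\rho$. As long as
$f$ is in $H$, Lemma~\ref{lem:ball} gives $\rho\le d_H(f)\le Wd(f)$. So $f$ is
scanned $O(\log(NW))=O(\log n)$ times, and these steps take time $O(m\log n)$
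in all.
\end{proof}

\section{Conclusion}\label{sec:concl}

Each factor in the stretch has a single source. One logarithm is $1/\epsilon$,
the other is the entropy of the masses, and $\log\log n$ is the integral in
Lemma~\ref{lem:level}. The protected paths of~\cite{AN,Haj} remove the first of
these. Can it be removed by a recursion that, like ours, remembers only a
vertex set and a root? It would also be interesting to know whether the optimal
stretch of~\cite{Haj} can be reached within the running time of
Theorem~\ref{thm:main}.

\end{document}
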